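\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\NBr}{N_{\mathrm{Br}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Counterexamples to the Hasse principle]{Counterexamples to the Hasse principle for coflasque tori over number fields}
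\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any number field and any prime $\ell$, we count the counterexamples to the Hasse principle in a family of torsors under coflasque tori. We obtain a complete asymptotic expansion, and an error term controlled by the zeros of Hecke $L$-functions. In the case treated by La Bret\`eche and Browning, we show under GRH that the exponent of the error term is exactly $5/2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns how often the Hasse principle fails for products of norm forms. Colliot-Th\'el\`ene \cite{CT} determined when the variety
\begin{equation}\label{Y2}
(x^2-ay^2)(z^2-bt^2)(u^2-abw^2)=c,
\end{equation}
which has points everywhere locally, has a rational point. Let $\NBr(P)$ be the number of squarefree integers $a,b,c$, with $|a|,|b|\le P$ and $0<c\le P$, for which it has none. Adapting a method of Friedlander and Iwaniec \cite{FI}, La Bret\`eche and Browning \cite{BB} proved that
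\begin{equation}\label{BB}
\NBr(P)=\frac{\tau_1P^3}{\log P}-\frac{\tau_2P^3}{(\log P)^{3/2}}+O\Big(\frac{P^3}{(\log P)^2}\Big),
\end{equation}
with explicit $\tau_1,\tau_2>0$. Related counts for a single norm form appear in \cite{BN,FLN,Ro}, but we know of no improvement of \eqref{BB}. Our aim is to extend it to every number field and every prime degree, to find all the lower order terms, and to determine the size of what remains.

Fix a number field $k$ and a prime $\ell$. Put $k'=k(\mu_\ell)$ and
$$
\XX=\Hom(\Gal(\bar k/k),\FF_\ell),\qquad \UU=k^*/k^{*\ell}.
$$
Each $\chi\in\XX$ defines a cyclic \'etale $k$-algebra of degree $\ell$, with norm form $N_\chi$. For $(\chi,\psi,c)\in\XX^2\times\UU$, let $Y$ be the variety
\begin{equation}\label{Y}
N_\psi(\mathbf z_\infty)\prod_{j\in\FF_\ell}N_{\chi+j\psi}(\mathbf z_j)=c.
\end{equation}
It is a torsor under a coflasque torus, and has points over every completion of $k$. When $\ell=2$ it is \eqref{Y2}. Its arithmetic for general $\ell$ is covered by the work of Bayer-Fluckiger, Lee and Parimala \cite{BLP}.

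We order these varieties by heights $H=\prod_vH_v$, where $v$ runs over the finite places. Let $q_v$ be the norm of $v$. We set $H_v(c)=q_v^i$, where $0\le i<\ell$ and $i\equiv \mathrm{ord}_v(c)\pmod\ell$. For $v\nmid\ell$ we set $H_v(\chi)=q_v$ if $\chi$ is ramified at $v$, and $H_v(\chi)=1$ otherwise. For $v\mid\ell$ we let $H_v(\chi)$ be any positive integer depending only on the kernel of the local character $\chi_v$. For example, $H(\chi)$ may be the norm of the conductor. Define
$$
N(P)=\#\{(\chi,\psi,c)\in\XX^2\times\UU:\ H(\chi),H(\psi),H(c)\le P,\ Y(k)=\emptyset\}.
$$
The \emph{classical case} is $k=\QQ$, $\ell=2$, with $H(\chi)=|a|$ when $\chi$ cuts out $\QQ(\sqrt a)$ and $a$ is squarefree. The identity $(-a)(-b)(-ab)=-(ab)^2$ shows that the sign of $c$ is then irrelevant, so that $N(P)=2\NBr(P)$.

Our first result is unconditional.

\begin{theorem}\label{T1}
Let $\nu=(\ell-1)/(\ell[k':k])$. There are real constants $\kappa_0,\kappa_1,\dots$ such that, for every integer $M\ge1$ and all $P\ge2$,
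$$
N(P)=\frac{P^3}{(\log P)^{2-2\nu}}\Big\{\sum_{0\le m<M}\frac{\kappa_m}{(\log P)^{m/\ell}}+O_M\Big(\frac1{(\log P)^{M/\ell}}\Big)\Big\}.
$$
We have $\kappa_0>0$ and $\kappa_1,\dots,\kappa_{\ell-1}<0$. These $\ell$ constants are given by \eqref{kappa}.
\end{theorem}

Thus cyclic cubic fields over $\QQ$ give $N(P)\sim\kappa_0P^3(\log P)^{-4/3}$. To save a power of $P$, the expansion has to be replaced by an integral. By a \emph{smooth main term} we mean a function $\int_{[0,3]}P^\sigma\,d\mu(\sigma)$, where $\mu$ is a finite signed measure. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $L(s,\xi)$, over all Hecke characters $\xi$ of $k'$ with $\xi^\ell=1$.

\begin{theorem}\label{T2}
If $\Theta<\theta<1$, then
$$N(P)=M_\theta(P)+O_\theta(P^{2+\theta}),$$
where $M_\theta$ is the explicit smooth main term \eqref{M}.
\end{theorem}

In the classical case this is optimal under GRH, whatever smooth main term is used. Here and below, GRH refers to Dirichlet $L$-functions.

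\begin{theorem}\label{T3}
Assume GRH. For any smooth main term $M$, any $\ve>0$ and all large $X$,
$$
\int_X^{X^2}\frac{|\NBr(x)-M(x)|}{x^{5/2}}\,\frac{dx}x\ge\exp\big(-(\log X)^\ve\big).
$$
\end{theorem}

Two recent preprints give zero-free half-planes. By Cureton and Thorner \cite{CuT} (see also \cite{Liu}), finite order Hecke $L$-functions over any number field have no zero with $\Re s>31/32$. By \cite{OA}, Dirichlet $L$-functions have none with $\Re s>7/8$. We use these results only in part (i) of the following consequence.

\begin{cor}
\textup{(i)} For all $k$ and $\ell$, Theorem \ref{T2} holds with error $O(P^{3-1/32+\ve})$. In the classical case it holds with error $O(P^{3-1/8+\ve})$.

\textup{(ii)} Under GRH, the infimum of the $\beta$ for which $\NBr(P)=M(P)+O(P^\beta)$, for some smooth main term $M$, equals $5/2$.
\end{cor}

A proof of GRH has been announced by Alp\"oge \cite{Al}. We have not examined it, and we keep the hypothesis in our statements. We prove no lower bound for the error term without GRH, or outside the classical case.

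Theorems \ref{T1} and \ref{T2} come from applying adelic Poisson summation to each of the three variables in turn. We learnt its use for counting characters from Frei, Loughran and Newton \cite{FLN}. The outcome is an adelic volume twisted by a Hilbert symbol, of the kind predicted by Loughran, Rome and Sofos \cite{LRS}. For Theorem \ref{T3}, the difficulty is that the error term involves the square roots of all quadratic $L$-functions, which might cancel. We use the moment bounds of Milinovich and Ng \cite{MN} and the method of Soundararajan \cite{So} to find a zero of $\zeta$ whose contribution outweighs all the others.

We write $s=\sigma+it$, and $\tau$ is the divisor function. The letter $C$ denotes a constant depending only on $k$, $\ell$ and the heights, which may change from line to line.

\section{The Brauer--Manin obstruction}

For a place $v$, put $\UU_v=k_v^*/k_v^{*\ell}$ and $\XX_v=\Hom(\UU_v,\FF_\ell)$. If $v$ is finite, let $\UU_v^0$ be the image of the units, and let $\XX_v^0$ be its annihilator, which has order $\ell$. We call the elements of these two subgroups \emph{unramified}. Let $S$ be the set of places dividing $\ell\infty$. For $v\notin S$, the group $\XX_v$ has order $\ell^2$ if $q_v\equiv1\pmod\ell$, and equals $\XX_v^0$ otherwise.

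Given $\chi,\psi\in\XX$, local class field theory provides maps $r_v=(\chi_v,\psi_v):k_v^*\to\FF_\ell^2$. Let $\cF$ be the space of functions $f:\FF_\ell^2\to\FF_\ell$ such that $f(1,0)=f(0,1)=0$ and $f(ug)=uf(g)$ for all $u\in\FF_\ell$. It has dimension $\ell-1$. The next lemma is a form of the results of \cite[Prop.~5.1]{CT} and \cite{BLP}. We give a direct proof.

\begin{lemma}\label{crit}
The variety $Y$ has points everywhere locally. We have $Y(k)=\emptyset$ if and only if $\chi_v,\psi_v$ are linearly dependent for every $v$, and $\sum_vf(r_v(c))\ne0$ for some $f\in\cF$.
\end{lemma}

\begin{proof}
The factors in \eqref{Y} correspond to the $\ell+1$ lines $\Delta\subset\FF_\ell^2$, in such a way that $u\in k_v^*$ is a local norm for the factor $\Delta$ exactly when $r_v(u)\in\Delta$. As the lines cover $\FF_\ell^2$, we have $Y(k_v)\neq\emptyset$. By Hasse's norm theorem, the global norms for this factor form the group $N_\Delta=\{u\in k^*:r_v(u)\in\Delta\text{ for all }v\}$.

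Let $D_v$ be the image of $r_v$. By Artin reciprocity, the image of $k^*\to\bigoplus_vD_v$ consists of the families with sum zero. The kernel lies in every $N_\Delta$. Hence $c\in\prod_\Delta N_\Delta$ if and only if there are $g_{v,\Delta}\in D_v\cap\Delta$, almost all zero, with
$$
\sum_\Delta g_{v,\Delta}=r_v(c)\ \text{ for all }v,\qquad \sum_vg_{v,\Delta}=0\ \text{ for all }\Delta.
$$
If $D_w=\FF_\ell^2$ for some $w$, this system is soluble. Indeed, for $v\ne w$ assign $r_v(c)$ to a line containing it, and then put $g_{w,\Delta}=-\sum_{v\ne w}g_{v,\Delta}$.

Otherwise the first equations determine the $g_{v,\Delta}$. The second then say that $\sum_vf(r_v(c))=0$ whenever $f$ satisfies $f(ug)=uf(g)$. This is automatic for linear $f$, so it suffices to take $f\in\cF$.
\end{proof}

Let $\XX_\Ad$ and $\UU_\Ad$ be the restricted products of the $\XX_v$ and of the $\UU_v$. The heights extend to them. Write $\ee(u)=\exp(2\pi iu/\ell)$. For $(\chi,\psi,c)\in\XX_\Ad^2\times\UU_\Ad$, put
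$$
\Phi_f(\chi,\psi,c)=\prod_v\delta_v\,\ee\big(f(\chi_v(c_v),\psi_v(c_v))\big),
$$
where $\delta_v$ is $1$ if $\chi_v,\psi_v$ are linearly dependent and $0$ otherwise. Let $N_f(P)$ be the sum of $\Phi_f$ over the global triples with all heights at most $P$. Lemma \ref{crit} and orthogonality on $\cF$ give
\begin{equation}\label{N}
N(P)=\ell^{1-\ell}\sum_{f\in\cF}\big(N_0(P)-N_f(P)\big).
\end{equation}

The pairing $\langle\chi,x\rangle=\sum_v\chi_v(x_v)$ makes $\XX_\Ad$ and $\UU_\Ad$ dual to each other. By class field theory, $\XX$ and $\UU$ are discrete cocompact subgroups, and each is the annihilator of the other. We use the Haar measures for which they have covolume $1$. Each is a constant multiple of a product of local measures giving mass $1$ to the unramified subgroups. For $\phi$ locally constant with compact support, Poisson's formula reads
\begin{equation}\label{poisson}
\sum_{\chi\in\XX}\phi(\chi)=\sum_{x\in\UU}\int_{\XX_\Ad}\phi(\chi)\,\ee(\langle\chi,x\rangle)\,d\chi,
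\end{equation}
and likewise with $\XX$ and $\UU$ exchanged.

If $\mu_\ell\subset k$, Kummer theory gives compatible isomorphisms $\iota:\XX\to\UU$ and $\iota:\XX_v\to\UU_v$, with $\iota\XX_v^0=\UU_v^0$ for $v\notin S$. In this case we put $J=\FF_\ell$ and
$$\Phi_{f,j}=\Phi_f\cdot\ee(j\langle\chi,\iota\psi\rangle)\qquad(j\in J).$$
If $\mu_\ell\not\subset k$, we put $J=\{0\}$ and $\Phi_{f,0}=\Phi_f$.

A \emph{cell} in $\XX_\Ad$ or $\UU_\Ad$ is obtained by prescribing the components in $S$, prescribing ramified components at finitely many other places, and letting the remaining components range over the unramified subgroups. The cells form a partition. Each has measure $O(1)$ and constant height, and there are $O(\tau(n)^C)$ cells of height $n$. Finally, $\XX$ and $\UU$ have $O(\tau(n)^C)$ elements that are unramified outside the places dividing $\ell n\infty$.

\section{Technical lemmas}\label{s3}

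Consider functions $a(m)\ll\tau(m)^C$ such that, for $\sigma>1$,
\begin{equation}\label{adm}
\sum_ma(m)m^{-s}=B(s)\prod_\xi L(s,\xi)^\alpha,\qquad 0<\alpha\le1.
\end{equation}
Here $\xi$ runs over at most $\ell^2$ primitive Hecke characters of $k$ or $k'$, each of exact order $\ell$. We say that $a$ has \emph{level} $n$ if the $\xi$ are unramified outside the places dividing $\ell n\infty$, and if $B$ is holomorphic for $\sigma>\frac12$, with $B(s)\ll(\tau(n)\zeta(2\sigma))^C$.

A function $R(m;n,n')$ is \emph{admissible in $m$} if, for each $n,n'$, it is a sum of $O(\tau(nn')^C)$ functions of level $nn'$, with uniform implied constants. We shall use the elementary bound
\begin{equation}\label{div}
\sum_{n,n'\le y,\ r\mid nn'}\tau(nn')^C\ll y^2(\log 2y)^{O(1)}\frac{\tau(r)^{O(1)}}r.
\end{equation}

\begin{lemma}\label{Ladm}
If $R$ is admissible in $m$, then $\sum_{n,n'\le P}\big|\sum_{m\le P}R(m;n,n')\big|$ is $O(P^{2+\theta})$ for any $\theta>\Theta$, and is $O(P^3(\log P)^{-A})$ for any $A>0$.
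\end{lemma}

\begin{proof}
Let $q$ be the norm of the conductor of a character $\xi$ that occurs, and let $r$ be the product of the primes $p\ne\ell$ dividing $q$. Then $r\mid nn'$ and $q\ll r^{[k':\QQ]}\le P^C$.

If $\xi$ is a character of $k$, then $L(s,\xi)$ divides the $L$-function of its restriction to $k'$. So none of our $L$-functions vanishes for $\sigma>\Theta$. Littlewood's argument, by the Borel--Carath\'eodory and three circles theorems, gives $L(s,\xi)\ll(P(1+|t|))^\ve$ for $\sigma\ge\Theta+\ve$. The first bound follows from Perron's formula.

For the second, put $\eta=(\log P)^{-2/3}$ and $T=P^\eta$. Call $\xi$ \emph{exceptional} if $L(s,\xi)$ has a zero with $\sigma\ge1-\eta$ and $|t|\le T+1$. Suppose that $\xi$ is not exceptional, and consider discs centred at $1+\eta+it$, with $|t|\le T$. On the disc of radius $2\eta$, convexity gives $\log|L(s,\xi)|\le O(\eta\log P)$. On the disc of radius $\eta/2$ we have $\log L(s,\xi)\ll\log\log P$. The same two theorems now give $\log L(s,\xi)=o(\eta\log P)$ on the disc of radius $3\eta/2$.

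Apply Perron's formula, truncated at height $T$. On treating the range $|m-P|\le PT^{-1/2}$ by Cauchy's inequality, we see that the truncation error is $O(PT^{-1/4}(\log P)^C)$. Moving to $\sigma=1-\eta/2$, we get
$$\sum_{m\le P}a(m)\ll\tau(nn')^CP^{1-\eta/5}$$
whenever \eqref{adm} involves no exceptional character. This is acceptable.

For the other $a$ we use the trivial bound. By \eqref{div}, they contribute
\begin{equation}\label{exc}
\ll P^3(\log P)^C\sum_{\xi\text{ exceptional}}q^{-\delta},\qquad \delta=\frac1{2[k':\QQ]}.
\end{equation}
The classical zero-free region \cite[Thm.~5.35]{IK} and Siegel's theorem for Hecke characters \cite{Fo} show that exceptional characters have $q>(\log P)^{A'}$, for any fixed $A'$ and large $P$. Moreover, over a fixed field, the primitive characters with $q\le Q$ have altogether $O(Q^{C\eta}(\log Q)^C)$ zeros with $\sigma\ge1-\eta$ and $|t|\le Q$ \cite{Hu,We}. Since $T^\eta\ll1$, there are $O(Q^{\delta/2}(\log P)^C)$ exceptional characters with $q\le Q$. Hence \eqref{exc} is acceptable if $A'$ is large.
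\end{proof}

Let $K\in\{k,k'\}$ and $0<\alpha\le1$. Let $D_{K,\alpha}(y)$ be the sum, over $m\le y$, of the Dirichlet coefficients of $\zeta_K(s)^\alpha$, and let $\mathfrak r_K$ be the residue of $\zeta_K$ at $1$. We put
$$
d\mu_{K,\alpha}(\sigma)=\frac{\sin\pi\alpha}{\pi}\,|\zeta_K(\sigma)|^\alpha\,\frac{d\sigma}\sigma\qquad(\alpha<1),
$$
and we let $\mu_{K,1}$ be the mass $\mathfrak r_K$ at $\sigma=1$.

\begin{lemma}\label{LSD}
Let $\frac12<\theta<1$, and suppose that $\zeta_{k'}$ has no zero in $[\theta,1]$. For $y>0$ and any $A>0$,
$$
D_{K,\alpha}(y)=\int_{[\theta,1]}y^\sigma\,d\mu_{K,\alpha}(\sigma)+O\Big(y^\theta+\frac{y}{\log^A(2+y)}\Big).
$$
If $\theta>\Theta$, the error term is $O(y^\theta)$.
\end{lemma}

\begin{proof}
This is trivial for $y<2$. Otherwise it is the Selberg--Delange argument \cite[Ch.~II.5]{Te}. We move the contour in Perron's formula to the left, keeping a loop around the real segment ending at $1$. The loop produces the integral. The remaining part is taken in the classical zero-free region of $\zeta_K$ or, if $\theta>\Theta$, on a line between $\Theta$ and $\theta$, where $\zeta_K(s)\ll(1+|t|)^\ve$.
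\end{proof}

The rest of this section is needed only for Theorem \ref{T3}. The next lemma is Soundararajan's argument \cite{So}, in a form that covers several families.

\begin{lemma}\label{Lmom}
Fix $h,c_0\ge1$. Let $Z$ be large, and put $\lambda=\log\log Z$. Let $\Xi\ge0$ and $X_p$ be random variables with $|X_p|\le2$, and let $\beta_p\in[0,4]$ be constants. Suppose that:

\textup{(i)} for each $y\in[10,Z]$ there are constants $a_p\in[0,1]$ with
$$\log\Xi\le\Big|\sum_{p\le y}\frac{a_pX_p}{\sqrt p}\Big|+c_0\frac{\log Z}{\log y}+\lambda;$$

\textup{(ii)} for all $a_p\in[0,1]$ and all integers $m\ge1$ with $y^m\le Z^{1/10}$,
$$\mathbb E\Big|\sum_{p\le y}\frac{a_pX_p}{\sqrt p}\Big|^{2m}\le c_0+c_0\,m!\Big(\sum_{p\le y}\frac{a_p^2\beta_p}p\Big)^m.$$

\noindent Then $\mathbb E\,\Xi^{2h}\ll(\log Z)^{4h}\exp\big(h^2\sum_{p\le Z}\beta_p/p\big)$.
\end{lemma}

\begin{proof}
Put $w=1+\sum_{p\le Z}\beta_p/p\le5\lambda$ and $\delta=1/(100h)$. For $u\ge\lambda$ we bound the probability that $\log\Xi>u+\lambda$. Let $y=Z^{c_0/(\delta u)}$. If $y<10$ the probability is zero, by (i) with $10$ in place of $y$.

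Otherwise, split the sum in (i) as $\Sigma_1+\Sigma_2$, where $\Sigma_1$ contains the primes $p\le Z^{1/(40hu)}$. Then $|\Sigma_1|>(1-2\delta)u$ or $|\Sigma_2|>\delta u$. The primes in $\Sigma_2$ satisfy $\sum1/p\ll1$. So (ii), with $m=\lfloor\delta u/(10c_0)\rfloor$, shows that the second event has probability $O(1/u)^m\ll e^{-3hu}$. For the first event we take $m=\lfloor\min\{(1-2\delta)^2u^2/w,\,4hu\}\rfloor$, and obtain the bound $O(m!/m^m)\ll ue^{-m}$. Hence
$$
\mathbb E\,\Xi^{2h}\ll e^{4h\lambda}+e^{2h\lambda}\int_\lambda^\infty ue^{2hu}\big(e^{-(1-2\delta)^2u^2/w}+e^{-3hu}\big)du
\ll e^{4h\lambda}+\lambda^2e^{2h\lambda+(1+5\delta)h^2w}.
$$
Since $5\delta h^2w\le h\lambda/4$, the result follows.
\end{proof}

Let $X$ be large, and put $\LL=\log X$ and $\omega(v)=(1+|v|)^{-1-1/\LL}$. Let $d$ run over the fundamental discriminants other than $1$, and let $\chi_d$ be the Kronecker symbol. Define
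\begin{gather*}
\Lambda_d(t)=\int_\RR|L(\tfrac12+it+iv,\chi_d)|^2\omega(v)\,dv,\qquad
\Lambda(t)=\sum_d\frac{\Lambda_d(t)}{|d|^{1+1/\LL}},\\
\cA(t)=\int_\RR\frac{|\zeta(\frac12+it+iv)|}{(1+|v|)^2}\,dv.
\end{gather*}
Both $\Lambda$ and $\cA$ change by at most a bounded factor on unit intervals.

Recall that if $\phi$ is holomorphic and of polynomial growth in $\sigma\ge\frac12$, then $|\phi|$ and $|\phi|^2$ are bounded by the Poisson integrals of their boundary values. Take $\phi(s)=\zeta(s)(s-1)/s$ and $t\ge10$. At $s=2+it$ this gives $\cA(t)\gg1$. Together with the functional equation, it also gives $\int_{t-1}^{t+1}|\zeta(\sigma+iu)|\,du\ll\cA(t)$ for $|\sigma-\frac12|\le1/\log t$. Cauchy's formula, averaged over a disc of radius $1/\log t$, then yields
\begin{equation}\label{der}
\zeta^{(j)}(\tfrac12+it)\ll(\log t)^{j+1}\cA(t)\qquad(j=1,2).
\end{equation}

\begin{lemma}\label{Lzero}
Assume GRH. Then $\Lambda(0)\ll\LL^8$. Moreover, for fixed $A,\ve>0$ and large $X$, there is a zero $\rho=\frac12+i\gamma$ of $\zeta$ with
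$$
\tfrac15\LL^\ve\le\log\gamma\le\tfrac12\LL^\ve,\qquad|\zeta'(\rho)|\ge\cA(\gamma),\qquad|\zeta'(\rho)|^2\ge\LL^A(1+\Lambda(\gamma)).
$$
\end{lemma}

\begin{proof}
By \cite[Thm.~2.1]{Ch}, on bounding the higher prime powers trivially, we have for $y\ge10$
$$
\log|L(\tfrac12+it,\chi_d)|\le\Re\sum_{p\le y}\frac{a_p\chi_d(p)}{p^{1/2+it}}+\frac12\log\log y+O\Big(1+\frac{\log(|d|(|t|+2))}{\log y}\Big),
$$
where $a_p=p^{-1/\log y}\log(y/p)/\log y$. The same holds for $\zeta$, when $t$ is large and $y\le t^2$, by the Proposition in \cite{So}. This supplies hypothesis (i) in each use of Lemma \ref{Lmom} below.

Hypothesis (ii) holds in two situations. First, let $X_p=c_pp^{-iu}$, with $u$ uniform on an interval of length $\asymp Z$. Then (ii) holds with $\beta_p=|c_p|^2$, by the mean value theorem for Dirichlet polynomials. Second, let $X_p=\chi_d(p)p^{-iu}$, with $u$ fixed and $d$ uniform subject to $Z\le|d|<2Z$. By positivity we may sum over all integers $|d|\le2Z$, and then expand. The products of $2m$ primes that are squares contribute $O(Z(2m-1)!!(\sum a_p^2/p)^m)$, and the others contribute $O(y^{4m})$. So (ii) holds with $\beta_p=2$.

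Write $\Lambda(t)=\Lambda'(t)+\Lambda''(t)$, where $\Lambda'$ is the part with $|d|(1+|v|)<|t|^{1/2}$. Consider a dyadic block $|d|\asymp D$, $1+|v|\asymp D'$ in $\Lambda''$, and put $Z=\max\{D,D'\}$. Then $|t|\ll Z^4$. We apply Lemma \ref{Lmom} with $h=1$, averaging over $d$ if $D\ge D'$ and over $v$ otherwise. The mean of $|L|^2$ over the block is therefore $O(\log^6 2Z)$. Summing over the blocks gives $\Lambda''(t)\ll\LL^8$ for all $t$. In particular $\Lambda(0)\ll\LL^8$.

Let $h$ be a large fixed integer. Milinovich and Ng \cite[Thm.~1]{MN} proved that
$$\sum_{0<\gamma\le T_0}|\zeta'(\rho)|^{4h}\gg T_0(\log T_0)^{4h^2+4h+1}.$$
Take $T_0=\exp(\frac12\LL^\ve)$. By the Lindel\"of bound, the zeros with $\gamma\le T_0^{1/2}$ are negligible. So there is $T\in[\frac12T_0^{1/2},\frac12T_0]$ with
\begin{equation}\label{low}
\sum_{T<\gamma\le2T}|\zeta'(\rho)|^{4h}\gg T(\log T)^{4h^2+4h+1}.
\end{equation}

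By \cite{So}, $\int_0^T|\zeta(\frac12+it)|^{2j}dt\ll T(\log T)^{j^2+1}$ for each fixed $j\geq1$. By H\"older's inequality, the same bound holds for $\int_T^{2T}\cA(t)^{2j}dt$. A unit interval contains $O(\log T)$ ordinates. Hence the zeros with $|\zeta'(\rho)|<\cA(\gamma)$ contribute $O(T(\log T)^{4h^2+2})$ to \eqref{low}.

By \eqref{der}, and since $\LL\ll(\log T)^{1/\ve}$, the zeros with $|\zeta'(\rho)|^2<\LL^A(1+\Lambda(\gamma))$ contribute
\begin{equation}\label{bad}
\ll(\log T)^{O_{A,\ve}(h)}\int_T^{2T}\cA(t)^{2h}\big(1+\Lambda'(t)^h\big)\,dt.
\end{equation}
The range $|v|>T/2$ contributes $o(1)$ to $\cA(t)\gg1$, and may be discarded. The weights in $\Lambda'$ have total mass $O(\LL^2)$. By H\"older's inequality it therefore suffices to bound
$$
\int_T^{2T}\big|\zeta(\tfrac12+it+iv_1)L(\tfrac12+it+iv_2,\chi_d)\big|^{2h}dt
$$
uniformly for $|v_1|\le T/2$ and $|d|(1+|v_2|)\le2T^{1/2}$.

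Lemma \ref{Lmom} applies with $Z=T$ and $\beta_p=|1+\chi_d(p)p^{i(v_1-v_2)}|^2$. Under GRH, the primes $p>(\log T)^6$ contribute $O(1)$ to $\sum_{p\le T}\chi_d(p)p^{-1+i(v_1-v_2)}$. Thus $\sum_{p\le T}\beta_p/p\le(2+o(1))\log\log T$, and \eqref{bad} is $\ll T(\log T)^{2h^2+O_{A,\ve}(h)}$. For large $h$ this is negligible in \eqref{low}. Some zero therefore has all the required properties.
\end{proof}

\begin{lemma}\label{Ltw}
Assume GRH, and let $k=\QQ$, $\ell=2$. Let $R$ be admissible in $m$, with $\alpha=\frac12$ and exactly $j\in\{1,2\}$ characters in each product \eqref{adm}. Then, for $1\le y\le X^2$ and $|t|\le X$,
$$
\sum_{n,n'\le y}\max_{y'\le y}\Big|\sum_{m\le y'}R(m;n,n')m^{-it}\Big|\ll y^{5/2}\LL^C(1+\Lambda(t))^{j/4}.
$$
\end{lemma}

\begin{proof}
Use Perron's formula, truncated at a large power of $X$, and move to the line $\sigma=\frac12+1/\LL$. The convolution of $\omega$ with the Poisson kernel of this line is $O(\omega)$. So H\"older's inequality gives, for $a$ of level $nn'$,
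$$
\sum_{m\le y'}a(m)m^{-it}\ll y^{1/2}(\tau(nn')\LL)^C\Big(1+\sum_{d\mid8nn'}\Lambda_d(t)^{j/4}\Big).
$$
Now sum over $n,n'$ using \eqref{div}, and apply H\"older's inequality to the sum over $|d|\le8X^4$.
\end{proof}

\section{Study of $N_f(P)$}

Fix $f\in\cF$. For $\n=(n_1,n_2,n_3)$ put
\begin{align*}
N^{(0)}(\n)&=\sum_{\chi,\psi,c}\Phi_f,&
N^{(1)}(\n)&=\sum_{j\in J}\sum_{\psi,c}\int\Phi_{f,j}\,d\chi,\\
N^{(2)}(\n)&=\sum_{j\in J}\sum_c\iint\Phi_{f,j}\,d\chi\,d\psi,&
N^{(3)}(\n)&=\sum_{j\in J}\iiint\Phi_{f,j}\,d\chi\,d\psi\,dc.
\end{align*}
The sums are over global elements and the integrals over adelic ones, always subject to $(H(\chi),H(\psi),H(c))=\n$. Let $R_i=N^{(i-1)}-N^{(i)}$.

\begin{lemma}\label{Lmain}
For $i=1,2,3$, the function $R_i$ is admissible in $n_i$, apart from a term in $R_1$ which is $O(\tau(n_1n_3)^C)$ and vanishes unless $n_2=H(0)$. In the classical case we may take $\alpha=\frac12$ in \eqref{adm}, with two characters if $i=1$ and one if $i=2,3$.
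\end{lemma}

\begin{proof}
The excepted term is the contribution of $\psi=0$, so we assume $\psi\ne0$ when $i=1$.

Let $n,n'$ be the two heights other than $n_i$, and let $\Sigma$ be the set of places dividing $\ell nn'\infty$. Fix a cell for each variable before the $i$th, and a global value for each variable after it. If $i\ge2$, fix $j$ as well. There are $O(\tau(nn')^C)$ choices in all.

Integrating $\Phi_{f,j}$ over the chosen cells, or taking $\Phi_f$ itself if $i=1$, gives a function of the $i$th variable. It is a bounded multiple of a product $\phi=\prod_v\phi_v$ with $|\phi_v|\le1$. For $v\notin\Sigma$ we have $\phi_v=1$ on unramified elements. On ramified elements $\phi_v$ is also constant, as follows.

If $i=1$, a ramified $\chi_v$ and the unramified $\psi_v$ are dependent only if $\psi_v=0$. Since $f(1,0)=0$, the value is $\mathbf 1_{\psi_v=0}$. If $i=2$, we need $\chi_v=0$ in the same way. Averaging over $\chi_v\in\XX_v^0$ gives the value $1/\ell$. If $i=3$, the vector $(\chi_v(c_v),\psi_v(c_v))$ is equidistributed in $\FF_\ell^2$, and the value is
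\begin{equation}\label{alpha}
\alpha_f=\frac1{\ell^2}\sum_{g\in\FF_\ell^2}\ee(f(g))=1-\frac{n_f}\ell.
\end{equation}
Here $n_f\in\{0,\dots,\ell-1\}$ is the number of lines on which $f$ does not vanish.

Apply \eqref{poisson} to $\phi\,\mathbf 1_{H=m}$. Call the dual variable $x\in\UU$ if $i\le2$, and $\eta\in\XX$ if $i=3$. The terms that make up $N^{(i)}$ are $x=1$ when $i=2$, and $\eta=0$ when $i=3$. When $i=1$ they are the $\ell$ powers of $\iota\psi$ if $\mu_\ell\subset k$, and $x=1$ otherwise.

Our function is invariant under the unramified subgroups outside $\Sigma$. So only dual elements that are unramified outside $\Sigma$ contribute, and there are $O(\tau(nn')^C)$ of these. For each one not already listed, let $a(m)$ be the corresponding Fourier coefficient. Then $a(m)\ll\tau(m)^C$, and $\sum a(m)m^{-s}$ is a constant times an Euler product. The factors at $v\in\Sigma$ are entire, and are $O(1)$ for $\sigma\ge0$. The factor at $v\notin\Sigma$ is $1+\lambda_vq_v^{-s}+O(q_v^{-2\sigma})$, where
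$$
\lambda_v=\begin{cases}
\mathbf 1_{q_v\equiv1\,(\ell)}\mathbf 1_{\psi_v=0}\,(\ell\,\mathbf 1_{x\in k_v^{*\ell}}-1),&i=1,\\
\ell^{-1}\mathbf 1_{q_v\equiv1\,(\ell)}\,(\ell\,\mathbf 1_{x\in k_v^{*\ell}}-1),&i=2,\\
\alpha_f\,\ee(\eta_v(\pi_v)),&i=3,
\end{cases}
$$
and $\pi_v$ is a uniformiser. Let $E$ be the compositum of $k'$ and the field cut out by $\psi$. The $\lambda_v$ are also the coefficients of $q_v^{-s}$ in the Euler factors of
$$
\Big(\frac{\zeta_{E(\sqrt[\ell]x)}(s)}{\zeta_E(s)}\Big)^{1/[E:k]},\qquad
\Big(\frac{\zeta_{k'(\sqrt[\ell]x)}(s)}{\zeta_{k'}(s)}\Big)^{1/(\ell[k':k])},\qquad
L(s,\ee\circ\eta)^{\alpha_f},
$$
respectively. This gives \eqref{adm} with the required bound for $B$, provided that the characters that occur are non-trivial.

This is clear for $i=3$. For $i=2$, we have $x\notin k'^{*\ell}$ because $[k':k]$ is prime to $\ell$. For $i=1$, the characters are those of $\Gal(E(\sqrt[\ell]x)/k')$ that do not factor through $E$, and we need $x\notin E^{*\ell}$. Suppose that $x\ne1$ lies in $E^{*\ell}$. Then the abelian extension $E/k$ contains a field $k(\sqrt[\ell]x)$ of degree $\ell$, which must be Galois over $k$. This forces $\mu_\ell\subset k$, and then $x$ is a power of $\iota\psi$. Those $x$ were excluded.

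In the classical case, the assertion on $\alpha$ can be read off above, unless $i=3$ and $f=0$. In that case $\phi$ is constant. Every $\eta\ne0$ is non-trivial on the subgroup $\{H=1\}$ of $\UU_\Ad$, so $R_3=0$.
\end{proof}

Let $V_f(P)$ be the sum of $N^{(3)}(\n)$ over $n_1,n_2,n_3\le P$. Lemmas \ref{Ladm} and \ref{Lmain} give
\begin{equation}\label{NV}
N_f(P)-V_f(P)\ll\min\{P^{2+\theta},\,P^3(\log P)^{-A}\}\qquad(\theta>\Theta,\ A>0).
\end{equation}

\section{Study of $V_f(P)$}

The Dirichlet series of $N^{(3)}$ is $\sum_{j\in J}Z_{f,j}(\s)$, where
$$
Z_{f,j}(\s)=\iiint\frac{\Phi_{f,j}(\chi,\psi,c)}{H(\chi)^{s_1}H(\psi)^{s_2}H(c)^{s_3}}\,d\chi\,d\psi\,dc.
$$
This is a positive constant times a product of local integrals $Z_{f,j,v}(\s)$.

A dependent pair can be written as $(\chi_v,\psi_v)=(g_1\vartheta,g_2\vartheta)$, with $g\in\FF_\ell^2$ and $\vartheta\in\XX_v$. The twist by $j$ is then a power of the Hilbert symbol $(\iota\vartheta,\iota\vartheta)_v=(\iota\vartheta,-1)_v$. It equals $1$ if $\ell$ is odd, and $(\iota\vartheta,-1)_v^{jg_1g_2}$ if $\ell=2$.

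Let $v\notin S$, and put $(x,y,z)=(q_v^{-s_1},q_v^{-s_2},q_v^{-s_3})$ and $\tilde z=z+\dots+z^{\ell-1}$. By \eqref{alpha}, the unramified pairs contribute $1+\alpha_f\tilde z$. Ramified pairs exist only if $q_v\equiv1\pmod\ell$, and those belonging to a given line $\FF_\ell g$ then have mass $(\ell-1)/\ell$. For such a pair, the integral over $c_v$ is $1+\tilde z$ if $f(g)=0$, and is zero otherwise. Hence
\begin{equation}\label{loc}
Z_{f,j,v}=1+\alpha_f\tilde z+\mathbf 1_{q_v\equiv1\,(\ell)}\,\frac{\ell-1}\ell\,(1+\tilde z)\big(x+y+(\ell-1-n_f)\epsilon_v^jxy\big),
\end{equation}
where $\epsilon_v=(-1)^{(q_v-1)/2}$ if $\ell=2$, and $\epsilon_v=1$ otherwise. Comparing the linear terms, we find that
$$
Z_{f,j}(\s)=\zeta_{k'}(s_1)^\nu\zeta_{k'}(s_2)^\nu\zeta_k(s_3)^{\alpha_f}G_{f,j}(\s),
$$
where the Dirichlet series and the Euler product of $G_{f,j}$ converge absolutely for $\sigma_1,\sigma_2,\sigma_3>\frac12$. Put $G_f=\sum_{j\in J}G_{f,j}$.

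\begin{lemma}\label{Lpos}
We have $G_f(1,1,1)>0$ for every $f\in\cF$.
\end{lemma}

\begin{proof}
Take $\s=(1,1,1)$, any place $v$, and a dependent pair as above. The integral over $c_v$ is positive if $f(g)\vartheta=0$. Otherwise it is zero if $v$ is infinite or $\vartheta$ is ramified. In the remaining case it is a positive multiple of $(1-\varpi/q_v)^{-1}$, for an $\ell$th root of unity $\varpi$. So its real part is never negative, and it is positive for the zero pair. Changing the sign of the pair conjugates the integral and preserves the heights. Thus $Z_{f,0,v}>0$, and $G_{f,0}>0$.

If $\ell$ is odd, all the $G_{f,j}$ are equal. If $\ell=2$, the twist is $\pm1$, and is $1$ on the zero pair. Each ratio $Z_{f,1,v}/Z_{f,0,v}$ therefore lies in $(-1,1]$. So does their product $G_{f,1}/G_{f,0}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $\theta$ be as in Lemma \ref{LSD}. Such a $\theta$ always exists, and any $\theta\in(\Theta,1)$ qualifies. Define
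\begin{equation}\label{M}
\begin{split}
M_{f,\theta}(P)&=\int_{[\theta,1]^3}G_f(\sigma_1,\sigma_2,\sigma_3)P^{\sigma_1+\sigma_2+\sigma_3}\,d\mu_{k',\nu}(\sigma_1)\,d\mu_{k',\nu}(\sigma_2)\,d\mu_{k,\alpha_f}(\sigma_3),\\
M_\theta(P)&=\ell^{1-\ell}\sum_{f\in\cF}\big(M_{0,\theta}(P)-M_{f,\theta}(P)\big).
\end{split}
\end{equation}
If $\beta(\m)$ are the Dirichlet coefficients of $G_f$, then
$$
V_f(P)=\sum_\m\beta(\m)D_{k',\nu}(P/m_1)D_{k',\nu}(P/m_2)D_{k,\alpha_f}(P/m_3).
$$
Insert Lemma \ref{LSD}. The $i$th factor and its approximation are both $O(Pm_i^{-\theta})$. Their difference is $O(P(\log P)^{-A}m_i^{-\theta})$, and is $O(P^\theta m_i^{-\theta})$ if $\theta>\Theta$. Since $\sum|\beta(\m)|(m_1m_2m_3)^{-\theta}$ converges, $V_f(P)-M_{f,\theta}(P)$ is $O(P^3(\log P)^{-A})$, and is $O(P^{2+\theta})$ if $\theta>\Theta$. With \eqref{N} and \eqref{NV}, this proves Theorem \ref{T2}.

For $\alpha<1$, the density of $\mu_{K,\alpha}$ near $1$ is $(1-\sigma)^{-\alpha}$ times an analytic function. By Watson's lemma, $M_{f,\theta}(P)$ is therefore $P^3(\log P)^{2\nu-2-n_f/\ell}$ times an asymptotic series in $1/\log P$. The constant term of this series is
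$$
C_f=\frac{\mathfrak r_{k'}^{2\nu}\,\mathfrak r_k^{\alpha_f}\,G_f(1,1,1)}{\Gamma(\nu)^2\,\Gamma(\alpha_f)},
$$
which is positive by Lemma \ref{Lpos}. Theorem \ref{T1} follows, with
\begin{equation}\label{kappa}
\kappa_0=(1-\ell^{1-\ell})C_0,\qquad\kappa_m=-\ell^{1-\ell}\sum_{f:\,n_f=m}C_f\quad(1\le m<\ell).\qedhere
\end{equation}
\end{proof}

\section{Study of the error term}

We now prove Theorem \ref{T3}. We work in the classical case and assume GRH. We may suppose that $\ve\le\frac1{10}$.

Here $\cF=\{0,f\}$. Each adelic measure is twice the product of the local measures that give mass $1$ to the elements of height $1$. The odd factors of $Z_{0,j}$ and $Z_{f,j}$ are given by \eqref{loc}. Listing the dependent pairs at $2$ and at $\infty$, we obtain
$$
V(P):=\tfrac12\big(V_0(P)-V_f(P)\big)=Q(P)S_1(P)-S_2(P).
$$
Here $Q(P)$ counts the squarefree positive integers up to $P$, while $S_1(P)$ and $S_2(P)$ are the sums of the coefficients, with all indices at most $P$, of
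\begin{align*}
Z_1(s_1,s_2)={}&\big(\tfrac52+x+y+xy\big)\prod_{p>2}\Big(1+\frac{x+y+xy}2\Big)\\
&+\tfrac12\big(\tfrac32+x+y\big)\prod_{p>2}\Big(1+\frac{x+y+\epsilon_pxy}2\Big),\\
Z_2(\s)={}&\tfrac32\big(2+x+y+z(\tfrac32+x+y)\big)\prod_{p>2}\Big(1+\frac{x+y+z+xz+yz}2\Big).
\end{align*}
In these formulae $(x,y,z)=(p^{-s_1},p^{-s_2},p^{-s_3})$, with $p=2$ outside the products. Inserting them in \eqref{kappa} recovers the constants of \cite{BB}, namely $\kappa_0=2\tau_1$ and $\kappa_1=-2\tau_2$.

Let $\rho=\frac12+i\gamma$ be given by Lemma \ref{Lzero}, with a large absolute constant $A$. Let $W(u)=\exp(-1/((u-1)(2-u)))$ for $1<u<2$, and $W(u)=0$ elsewhere. Since $|W^{(j)}|\le C^{j+1}j!^2$, repeated integration by parts gives
\begin{equation}\label{W}
\widehat W(z):=\int W(u)e^{zu}\,du\ll\max\{e^{\Re z},e^{2\Re z}\}\exp(-|z|^{1/2}/C).
\end{equation}
Put $w(x)=W(\LL^{-1}\log x)\,x^{-2-\rho}$, which is supported on $[X,X^2]$. For a function $E$ of locally bounded variation, define $I(E)=\int w\,dE$. Then
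\begin{equation}\label{IE}
I(E)\ll\gamma\int_X^{X^2}|E(x)|x^{-7/2}\,dx.
\end{equation}
Also $I(x^\sigma)=\sigma\LL\widehat W(\LL(\sigma-2-\rho))$. As $\log\gamma\ge\frac15\LL^\ve$, it follows from \eqref{W} that $I(M)=o(1)$ for every smooth main term $M$. Since $\log\gamma\le\frac12\LL^\ve$, Theorem \ref{T3} will follow from \eqref{IE} once we show that $|I(N)|\ge1$ for large $X$.

\begin{lemma}\label{LI1}
We have $I(N-V)\ll\LL^C(1+\Lambda(\gamma))^{1/4}$.
\end{lemma}

\begin{proof}
We have $I(N-V)=\sum_\n R(\n)w(\max n_i)$, where $R$ is a fixed linear combination of the functions $R_1+R_2+R_3$ attached to $0$ and to $f$. The function $R$ is bounded, and is symmetric in $n_1,n_2$. The terms with $n_1=n_2\ge n_3$ contribute $O(1)$, so
$$
I(N-V)=2\sum_{n_1,n_3\le n_2}R(\n)w(n_2)+\sum_{n_1,n_2<n_3}R(\n)w(n_3)+O(1).
$$
Restrict the largest variable, which is $n_2$ or $n_3$, to a dyadic interval $(y/2,y]$. In the term $R_i$ we sum over $n_i$ first, and apply Lemmas \ref{Lmain} and \ref{Ltw}.

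If $n_i$ is not the largest variable, the weight does not depend on $n_i$ and is $O(y^{-5/2})$. We take $t=0$ and obtain $O(\LL^C)$, since $\Lambda(0)\ll\LL^8$. If $n_i$ is the largest variable, then $i\in\{2,3\}$. We remove the factor $w(n_i)n_i^{i\gamma}$ by partial summation, at a cost $O(y^{-5/2})$, and take $t=\gamma$. This gives $O(\LL^C(1+\Lambda(\gamma))^{1/4})$. The excepted term in $R_1$ contributes $O(1)$.
\end{proof}

It remains to estimate $I(V)$. Put $g(n)=\mu^2(n)/\tau(n)$, where $\mu$ is now the M\"obius function, and
$$
F(s)=\sum_ng(n)n^{-s}=\zeta(s)^{1/2}\zeta(2s)^{-3/8}F_0(s).
$$
The Euler product $F_0$ converges absolutely, and does not vanish, for $\sigma>\frac13$. For $m\le X^2$ and $0\le u\le1$, define
$$
\Psi(m,u)=\sum_ng(n)(mn)^{-\rho-u}\,W\big(\LL^{-1}\log(mn)\big).
$$

\begin{lemma}\label{LPsi}
There is a number $\fa$, with $|\fa|\gg|\zeta'(\rho)|^{1/2}/\LL$, such that
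$$\Psi(m,u)\ll|\fa|(m\LL)^{-1/2}e^{-\LL u}.$$
Moreover, for fixed $m$ and $U\ge0$, as $X\to\infty$,
$$
\Psi(m,U/\LL)=\frac{\fa}{m^\rho\LL^{1/2}}\big(K(U)+o(1)\big),\qquad K(U)=\frac1{\Gamma(-\frac12)}\int_1^2\frac{W(v)e^{-Uv}}{v^{3/2}}\,dv.
$$
\end{lemma}

\begin{proof}
Apply Mellin inversion and move to the line $\sigma=\frac12$, up to which $F$ is continuous. The loop around $[\frac12,1]$ is negligible by \eqref{W}. Thus
\begin{equation}\label{Psi}
\Psi(m,u)=\frac\LL{2\pi}\int_\RR\frac{F(\frac12+it)}{m^{1/2+it}}\,\widehat W\big(i\LL(t-\gamma)-\LL u\big)\,dt+O(X^{-10}).
\end{equation}

Let $|t-\gamma|\le\LL^{-1/2}$. By \eqref{der} and the choice of $\rho$, we have $\zeta''(\frac12+it)\ll\LL^{3/10}|\zeta'(\rho)|$. Hence $\zeta(\frac12+it)=i(t-\gamma)\zeta'(\rho)(1+o(1))$. The zero $\rho$ is simple, so $\zeta(s)^{1/2}(s-\rho)^{-1/2}$ is continuous through $\rho$; here we take the principal branch of $(s-\rho)^{1/2}$. Also, $\zeta^{\pm1}$ and $\zeta'/\zeta$ are $O(\log\gamma)$ at $1+2it$. Therefore, uniformly in this range,
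$$
F(\tfrac12+it)=\fa\,(i(t-\gamma))^{1/2}(1+o(1)),\qquad\fa=\zeta'(\rho)^{1/2}\zeta(2\rho)^{-3/8}F_0(\rho),
$$
for a suitable choice of the square root. We have $|\fa|\gg|\zeta'(\rho)|^{1/2}/\log\gamma$, and in particular $|\fa|\ge1$.

For $|t-\gamma|>\LL^{-1/2}$ we use \eqref{W} and the bound $F(\frac12+it)\ll|\zeta(\frac12+it)|^{1/2}\log(|t|+2)$. By Cauchy's inequality, this range contributes $O(m^{-1/2}e^{-\LL u}\LL^{-5}\cA(\gamma)^{1/2})$ to \eqref{Psi}. This is negligible, because $\cA(\gamma)\le|\zeta'(\rho)|$.

On substituting $t=\gamma+r/\LL$, both assertions follow, with
$$K(U)=\frac1{2\pi}\int_\RR(ir)^{1/2}\,\widehat W(ir-U)\,dr.$$
To obtain the stated form of $K$, insert $(ir)^{1/2}=\Gamma(-\frac12)^{-1}\int_0^\infty(e^{-irv}-1)v^{-3/2}\,dv$ and use Fourier inversion.
\end{proof}

\begin{lemma}\label{LI2}
For large $X$, we have $|I(V)|\ge|\fa|/(C\LL)-\LL^C$.
\end{lemma}

\begin{proof}
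Write $Z_1=F(s_1)F(s_2)B_1$ and $Z_2=F(s_1)F(s_2)F(s_3)B_2$, and let $\beta_1,\beta_2$ be the Dirichlet coefficients of $B_1,B_2$. In the Euler factors at odd primes, every non-constant monomial involves at least two of $x,y,z$. So these series converge absolutely when all $\sigma_i\ge\frac12$ and $\sigma_i+\sigma_j>1$ for $i\ne j$. When all $\sigma_i=\frac12$, the sums of the absolute values over $m_i\le X^2$ are $O(\LL^C)$. All sums over $\m$ below are restricted to $m_i\le X^2$.

Perron's formula on the line $\sigma=\frac12+1/\LL$, with the mean square bound for $\zeta$, gives for $0<y\le X^2$
\begin{equation}\label{G}
\cG(y):=\sum_{n\le y}g(n)=\int_0^{1/2}y^{1-u}\varphi(u)\,du+O(y^{1/2}\LL^C),\qquad\varphi(u)=\frac{|F(1-u)|}{\pi(1-u)}.
\end{equation}
Here $\varphi(u)\ll u^{-1/2}$, and $\varphi(u)\sim\varphi_0u^{-1/2}$ as $u\to0$, with $\varphi_0>0$.

Under RH we have $Q(x)=6x/\pi^2+O(x^{9/20})$ \cite{Ax}. So \eqref{IE} gives
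$$
I(QS_1)=\frac6{\pi^2}\Big(\int w(x)S_1(x)\,dx+\int xw(x)\,dS_1(x)\Big)+O(1).
$$
In the first integral, write $S_1(x)=\sum_\m\beta_1(\m)\cG(x/m_1)\cG(x/m_2)$ and insert \eqref{G}. The main term is negligible by \eqref{W}, and the error terms contribute $O(\LL^C)$. By symmetry, the second integral is
$$
2\sum_\m\beta_1(\m)\sum_ng(n)\,m_1n\,w(m_1n)\,\cG(m_1n/m_2)+O(1).
$$
By \eqref{G}, this equals
$$
2\sum_\m\beta_1(\m)\int_0^{1/2}m_2^{u-1}\Psi(m_1,u)\varphi(u)\,du+O(\LL^C).
$$
The range $u>\frac14$ is negligible by Lemma \ref{LPsi}. In the rest we put $u=U/\LL$ and use dominated convergence, with majorant $|\beta_1(\m)|m_1^{-1/2}m_2^{-3/4}U^{-1/2}e^{-U}$. Since $\int_0^\infty U^{-1/2}K(U)\,dU=-\frac12\int W(v)v^{-2}dv$, we obtain
\begin{equation}\label{IQ}
I(QS_1)=-\frac{6\varphi_0\fa}{\pi^2\LL}\Big(B_1(\rho,1)\int_1^2\frac{W(v)}{v^2}\,dv+o(1)\Big)+O(\LL^C).
\end{equation}

Up to $O(1)$, $I(S_2)$ is a sum of three terms, according to which index is the largest. The first is
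$$\sum_\m\beta_2(\m)\sum_ng(n)w(m_1n)\cG(m_1n/m_2)\cG(m_1n/m_3),$$
and the others are obtained by permuting the indices. By \eqref{G}, it equals
$$
\sum_\m\beta_2(\m)\iint_{[0,1/2]^2}m_2^{u-1}m_3^{u'-1}\Psi(m_1,u+u')\varphi(u)\varphi(u')\,du\,du'+O(\LL^C).
$$
Separating the range $u+u'>\frac14$ as before, we deduce from Lemma \ref{LPsi} that
\begin{equation}\label{IS}
I(S_2)\ll|\fa|\LL^{-3/2}+\LL^C.
\end{equation}

It remains to check that $|B_1(\rho,1)|\gg1$, uniformly in $\rho$. Write $B_1=B^++B^-$, according to the two terms of $Z_1$. At $(\rho,1)$ we have $|x|=p^{-1/2}$ and $y=1/p$. The Euler factors of $B^+$ are then $1+O(p^{-3/2})$ and are bounded away from zero, so $|B^+|\gg1$.

In $B^-/B^+$, the factors outside the products give $\frac12(2+x)/(3+\frac32x)=\frac13$. A prime $p\equiv1\pmod4$ gives $1$. A prime $p\equiv3\pmod4$ gives a factor of modulus
$$
\Big|1-\frac{2xy}{2+x+y+xy}\Big|\le1+\frac{2p^{-3/2}}{2-p^{-1/2}}\le1+\tfrac32p^{-3/2}.
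$$
The sum of $p^{-3/2}$ over these primes is at most $3^{-3/2}+\frac14\int_3^\infty u^{-3/2}du<\frac12$. Hence $|B^-/B^+|\le\frac13e^{3/4}<\frac34$. The lemma now follows from \eqref{IQ} and \eqref{IS}.
\end{proof}

By Lemmas \ref{Lzero} and \ref{LPsi}, we have $|\fa|\gg\LL^{A/4-1}(1+\Lambda(\gamma))^{1/4}$. The constants $C$ in Lemmas \ref{LI1} and \ref{LI2} do not depend on $A$. Taking $A$ large, we conclude that $|I(N)|\ge1$ for all large $X$. This proves Theorem \ref{T3}. \qed

\end{document}
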